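\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\KK}{\mathbb K}
\newcommand{\PP}{\mathscr P}
\newcommand{\PD}{\mathscr{PD}}
\newcommand{\LL}{\mathscr L}
\newcommand{\RR}{\mathscr R}
\newcommand{\sA}{\mathscr A}
\newcommand{\UU}{\mathbf U}
\newcommand{\II}{\mathbf I}
\newcommand{\HH}{\mathcal H}
\newcommand{\Rc}{\check R}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}

\title[The double centralizer theorem in quantized Weyl superalgebras]{A Hecke Algebra Proof of the Double Centralizer Theorem in Quantized Weyl Superalgebras}
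\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Wang's double centralizer theorem for $\UU_q(\gl(k|l))$ and $\UU_q(\gl(r|s))$ in the quantized Weyl superalgebra $\PD^{k|l}_{r|s}$, together with the accompanying first fundamental theorem. We realize the quantum derivatives as adjoints of the multiplication operators, which replaces the computer verification of the PBW theorem. We then show that the two families of polarization operators generate mutual supercentralizers. The argument rests on the semisimplicity of the Hecke algebra, and uses neither Howe duality nor classical invariant theory.
\end{abstract}

\maketitle

\section{Introduction}

The first fundamental theorem (FFT) for the general linear group says that the contractions of vectors with covectors generate all polynomial invariants \cite{W39}. Howe \cite{Ho89} recast it in terms of differential operators: in the Weyl algebra of a space of matrices, the row and column polarization operators generate each other's centralizers. The polynomial statement was quantized by Lehrer, H.~Zhang and R.~B.~Zhang \cite{LZZ11}, and Y.~Zhang \cite{Zh20} extended it to quantum general linear supergroups. The operator statement was quantized by Letzter, Sahi and Salmasian \cite{LSS24}, and Wang \cite{Wa26} recently obtained its super version.

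Wang's proof begins with a PBW theorem, for which $178$ types of overlap ambiguity are resolved by computer. The invariants are then found in an auxiliary graded algebra, by specializing an integral form and applying the classical super FFT, and are lifted through a filtration. A separate induction on Cartan elements identifies the invariants with the required centralizers. In this paper we prove the same theorems without these steps.

We first state the results. Let $\KK=\mathbb C(q)$ and let $k,l,r,s\geq0$. Put $\II_{k|l}=\{1,\dots,k+l\}$, with parity $[i]=0$ for $i\le k$ and $[i]=1$ otherwise, and define $\II_{r|s}$ likewise. The quantized Weyl superalgebra $\PD=\PD^{k|l}_{r|s}$ has generators $t_{ic},\partial_{ic}$ of parity $[i]+[c]$, where $i\in\II_{k|l}$ and $c\in\II_{r|s}$. Its relations are recalled in Section~\ref{sub:rel}. The $t_{ic}$ generate the quantum matrix superalgebra $\PP=\PP^{k|l}_{r|s}$. Both algebras are module superalgebras for
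\[
\UU=\UU_L\otimes\UU_R,\qquad \UU_L=\UU_q(\gl(k|l)),\quad \UU_R=\UU_q(\gl(r|s)),
\]
and $\PD$ acts faithfully on $\PP$. We reprove these facts below. Write $\LL$ and $\RR$ for the images of $\UU_L$ and $\UU_R$ in $\End_\KK(\PP)$, and put $\LL_\bullet=\LL\cap\PD$ and $\RR_\bullet=\RR\cap\PD$. The polarization operators are
\[
L_{ij}=\sum_{c\in\II_{r|s}}(-1)^{[c]([i]+1)}t_{ic}\partial_{jc},\qquad
R_{cd}=\sum_{i\in\II_{k|l}}(-1)^{[i]([d]+1)}t_{ic}\partial_{id},
\]
and $\langle L_{ij}\rangle$, $\langle R_{cd}\rangle$ are the unital subalgebras they generate. We write $Y^Z$ for the supercentralizer of $Z$ in $Y$, and $Y_{(\epsilon_L)}$, $Y_{(\epsilon_R)}$ for the invariants of $\UU_L$, $\UU_R$ in $Y$.

\medskip
\noindent\textbf{Main Theorem 1} (Wang \cite{Wa26})\textbf{.} The following equalities hold:
\[
\PD^{\RR_\bullet}=\PD_{(\epsilon_R)}=\LL_\bullet=\langle L_{ij}\rangle,\qquad
\PD^{\LL_\bullet}=\PD_{(\epsilon_L)}=\RR_\bullet=\langle R_{cd}\rangle .
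\]

Call $I\subseteq\II_{k|l}$ a \emph{final segment} if $i\in I$ and $i<j\le k+l$ imply $j\in I$. For final segments $I$ and $I'$, let $\sA_{I,I'}\subseteq\PD$ be the subalgebra generated by the $t_{ic}$ with $i\in I$ and the $\partial_{jc}$ with $j\in I'$. The algebra $\sA_{p|t,p'|t',r|s}$ of \cite[Section 3]{Wa26} is the case $|I|=p+t$, $|I'|=p'+t'$.

\medskip
\noindent\textbf{Main Theorem 2} (Wang \cite{Wa26})\textbf{.} The algebra $(\sA_{I,I'})_{(\epsilon_R)}$ is generated by the $L_{ij}$ with $i\in I$ and $j\in I'$.
\medskip

The idea of our proof is as follows. The degree $m$ part of $\PP$ is a tensor product $V^{\otimes m}\otimes_{\HH_m}W^{\otimes m}$ over the Hecke algebra. On this space, normally ordered products of $m$ operators $L_{ij}$ realize every $\HH_m$-endomorphism of $V^{\otimes m}$, and those of the $R_{cd}$ do the same for $W^{\otimes m}$. Since $\HH_m$ is semisimple, these two families of endomorphisms are mutual supercentralizers. So if $X\in\PD$ supercommutes with the $R_{cd}$, its term of lowest order is a polynomial in the $L_{ij}$. We subtract this term and repeat. Both theorems then follow from a single cycle of inclusions.

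Several ingredients come from earlier work. Hai \cite{Ha02} studied the quantum matrix algebras attached to two Hecke operators, including their realization by symmetrized tensors. The bilinear form and the derivatives of Section~\ref{sub:fock} are the braided Fock construction of \cite{Ma93,BS94,JSW95}; faithfulness for even quantum matrices is due to Shklyarov, Sinel'shchikov and Vaksman \cite{SSV04}. Itoh \cite{It15} used normally ordered Euler operators to prove $q$-Schur--Weyl duality, and Jian and Wu \cite{JW24} treated the super case. Proposition~\ref{prop:wick} is a weak form of a Capelli identity; for exact identities in braided Weyl algebras see \cite{GSZ24,LLZ26}. In Proposition~\ref{prop:inU} we keep the strategy of \cite{LSS24,Wa26}, which starts from one Cartan element and applies the adjoint action. No result of these two papers is assumed: from \cite{Wa26} we take only the presentation of $\PD$ and the action on its generators.

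\section{Preliminaries}

Tensor products obey the Koszul sign rule. We put $z=q-q^{-1}$ and $q_a=q^{(-1)^{[a]}}$, and $\chi(\cdots)$ is $1$ if the enclosed condition holds and $0$ otherwise. The letters $a,b,h,i,j$ denote elements of $\II_{k|l}$, and $c,d$ denote elements of $\II_{r|s}$. If either index set is empty, all the algebras in the main theorems equal $\KK$. We therefore assume that both are nonempty, and put $n=k+l$.

\subsection{The modules $V$ and $W$}

The Hopf superalgebra $\UU_L$ has even generators $K_a^{\pm1}$ and, for $a<n$, generators $E_a,F_a$ of parity $[a]+[a+1]$. We write $S$ for its antipode. The $K_a$ are grouplike, and
\[
\Delta(E_a)=E_a\otimes K_aK_{a+1}^{-1}+1\otimes E_a,\qquad
\Delta(F_a)=F_a\otimes1+K_a^{-1}K_{a+1}\otimes F_a .
\]
Let $V$ be the dual of the natural module. It has a basis $v_1,\dots,v_n$ with $[v_i]=[i]$. In terms of the matrix units $e_{ij}$, the action is
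\begin{equation}\label{eq:V}
K_a\mapsto1+(q_a^{-1}-1)e_{aa},\quad E_a\mapsto-q_a^{-1}e_{a+1,a},\quad F_a\mapsto-(-1)^{[a]+[a+1]}q_ae_{a,a+1}.
\end{equation}
Let $W$, with basis $w_c$, be the corresponding $\UU_R$-module, and let $M=V\otimes W$. We identify the $\UU$-modules $M^{\otimes m}$ and $V^{\otimes m}\otimes W^{\otimes m}$ by the sign rule. For instance, writing $v_av_b$ for $v_a\otimes v_b$,
\begin{equation}\label{eq:shuffle}
(v_a\otimes w_c)\otimes(v_b\otimes w_d)=(-1)^{[b][c]}\,v_av_b\otimes w_cw_d .
\end{equation}
On each of these spaces, $\langle\,,\rangle$ is the symmetric bilinear form for which the tensor products of basis vectors are orthonormal. The identification respects these forms.

\subsection{The Hecke algebra}

The Hecke algebra $\HH_m$ of the symmetric group $\mathfrak S_m$ has generators $T_1,\dots,T_{m-1}$, subject to the braid relations and $T_i^2=zT_i+1$. It has the usual basis $T_\tau$, $\tau\in\mathfrak S_m$. Define an even operator $\Rc$ on $V\otimes V$ by
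\begin{equation}\label{eq:R}
\Rc(v_av_b)=(-1)^{[a][b]}q_a^{\delta_{ab}}\,v_bv_a+\chi(a<b)\,z\,v_av_b ,
\end{equation}
and on $W\otimes W$ by the same formula. We quote two standard facts.
\begin{itemize}
\item[(H1)] The algebra $\HH_m$ is a product of full matrix algebras over $\KK$; see \cite{GP00}.
\item[(H2)] Letting $T_i$ act as $\Rc$ in positions $i,i+1$ makes $V^{\otimes m}$ an $\HH_m$-module, and this action commutes with $\UU_L$ \cite[Theorem 2.1 and Proposition 4.1]{Mi06}. The same holds for $W$ and $\UU_R$.
\end{itemize}
The paper \cite{Mi06} uses the same $\Rc$, with the natural module and another coproduct. On $V\otimes V$, our $E_a$ and $F_a$ act as its $f_a$ and $e_a$, up to nonzero scalars and Cartan elements, so the commutation statement is the same. As the matrix of $\Rc$ is symmetric, the transpose of $T_\tau$ is $T_{\tau^{-1}}$.

Set
\[
\sigma_i=T_i\otimes T_i,\qquad \Omega_m=\sum_{\tau\in\mathfrak S_m}T_\tau\otimes T_\tau,\qquad Z_m=\sum_{\tau\in\mathfrak S_m}T_{\tau^{-1}}T_\tau .
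\]
The next lemma is well known, and we include its short proof.

\begin{lemma}\label{lem:hecke}
We have $\Omega_m(T_i\otimes1-1\otimes T_i)=0$. The element $Z_m$ is central and invertible in $\HH_m$.
\end{lemma}

\begin{proof}
Grouping the permutations into cosets $\{\tau,\tau s_i\}$, where $s_i=(i,i+1)$, shows that $1+\sigma_i$ is a right factor of $\Omega_m$. The quadratic relation gives $(1+\sigma_i)(T_i\otimes1-1\otimes T_i)=0$, which proves the identity. Applying the linear map $T_\tau\otimes T_\rho\mapsto T_{\tau^{-1}}T_\rho$ to it gives $T_iZ_m=Z_mT_i$. Finally, the matrix of multiplication by $Z_m$ in the basis $T_\tau$ has entries in $\mathbb C[q^{\pm1}]$, and equals $m!$ times the identity at $q=1$. Hence its determinant is nonzero.
\end{proof}

\section{The $q$-Weyl superalgebra $\PD$}

\subsection{The relations of $\PP$ and $\PD$}\label{sub:rel}

We recall the presentation in \cite[Section 3]{Wa26}, with its cases combined. Abbreviate $\kappa=(-1)^{([a]+[c])([b]+[d])}q_a^{\delta_{ab}}q_c^{\delta_{cd}}$. The relations of $\PP$ say that the odd $t_{ac}$ have square zero and that, for $(a,c)<(b,d)$ in the lexicographic order,
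\begin{equation}\label{eq:tt}
t_{ac}t_{bd}=\kappa\,t_{bd}t_{ac}+\chi(a<b,\,c<d)\,(-1)^{[a][b]+[a][d]+[b][d]}z\,t_{bc}t_{ad}.
\end{equation}
The algebra $\PD$ is defined by these relations, by the same relations for the $\partial_{ac}$ with all inequalities reversed, and by
\begin{equation}\label{eq:dt}
\begin{aligned}
\partial_{ac}t_{bd}={}&(-1)^{[a]+[c]+[a][c]}\delta_{ab}\delta_{cd}+\kappa\,t_{bd}\partial_{ac}\\
&+\delta_{ab}\,zq_c^{\delta_{cd}}\sum_{a'>a}(-1)^{[a']+([a]+[c])([d]+[a'])}t_{a'd}\partial_{a'c}\\
&+\delta_{cd}\,zq_a^{\delta_{ab}}\sum_{c'>c}(-1)^{[c']+([b]+[c])([a]+[c'])}t_{bc'}\partial_{ac'}\\
&+\delta_{ab}\delta_{cd}\,z^2\sum_{a'>a,\;c'>c}(-1)^{[a']+[c']+([a]+[c'])([c]+[a'])}t_{a'c'}\partial_{a'c'} .
\end{aligned}
\end{equation}

We shall work with the generators
\[
x_{ac}=(-1)^{[a][c]}t_{ac},\qquad y_{ac}=(-1)^{[a]+[c]}\partial_{ac},
\]
and use $\alpha,\beta,\gamma,\nu$ for pairs of indices. In these terms, the action of $\UU$ on the generators in \cite{Wa26} is the following. The $x_\alpha$ span the module $M$, with $x_{ac}=v_a\otimes w_c$. The $y_\alpha$ span the dual module $M^*$, with $y_\alpha(x_\beta)=\delta_{\alpha\beta}$; this is the invariant pairing called $\psi$ there.

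\begin{proposition}\label{prop:rel}
On $M\otimes M=V^{\otimes2}\otimes W^{\otimes2}$, let $Q=\Rc\otimes1-1\otimes\Rc$ and $\sigma=\Rc\otimes\Rc$.
\begin{enumerate}
\item The defining relations of $\PP$ span the image of $Q$.
\item The defining relations among the $y_\alpha$ are those among the $x_\alpha$ with the products reversed.
\item The relations \eqref{eq:dt} are equivalent to
\begin{equation}\label{eq:yx}
y_\alpha x_\beta=\delta_{\alpha\beta}+\sum_{\gamma,\nu}\langle x_\alpha\otimes x_\gamma,\ \sigma(x_\beta\otimes x_\nu)\rangle\,x_\gamma y_\nu .
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
In the new generators, \eqref{eq:tt} asserts the vanishing of
\begin{equation}\label{eq:xx}
x_{ac}x_{bd}-\kappa\,x_{bd}x_{ac}-\chi(a<b,\,c<d)\,(-1)^{[a][b]+[a][c]+[b][c]}z\,x_{bc}x_{ad}.
\end{equation}
Reversing the products and interchanging $(a,c)$ with $(b,d)$ gives the relations for the $\partial$'s. These are unchanged when $\partial$ is replaced by $y$, so (2) holds.

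For (1), use \eqref{eq:shuffle} and \eqref{eq:R}. If $a<b$, then $Q(v_bv_a\otimes w_cw_d)$ is \eqref{eq:xx} up to sign. If $c<d$, then $Q(v_av_a\otimes w_cw_d)$ and $Q(v_av_a\otimes w_dw_c)$ are nonzero multiples of \eqref{eq:xx} with $b=a$. Also
\[
Q(v_av_a\otimes w_cw_c)=\pm\bigl((-1)^{[a]}q_a-(-1)^{[c]}q_c\bigr)\,x_{ac}\otimes x_{ac},
\]
which is nonzero exactly when $x_{ac}$ is odd. The remaining basis vectors are $\pm(\Rc\otimes1)(v_bv_a\otimes w_cw_d)$ with $a<b$. They give nothing new, because $\Rc^2=z\Rc+1$ implies $Q(\Rc\otimes1)=Q(z-1\otimes\Rc)$.

For (3), take $\alpha=(a,c)$, $\beta=(b,d)$, $\gamma=(b',d')$ and $\nu=(a',c')$. The coefficient in \eqref{eq:yx} is
\begin{multline*}
(-1)^{[c][b']+[d][a']}
\bigl((-1)^{[a][b]}q_a^{\delta_{ab}}\delta_{aa'}\delta_{bb'}+\chi(a<a')\,z\,\delta_{ab}\delta_{a'b'}\bigr)\\
\times\bigl((-1)^{[c][d]}q_c^{\delta_{cd}}\delta_{cc'}\delta_{dd'}+\chi(c<c')\,z\,\delta_{cd}\delta_{c'd'}\bigr).
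\end{multline*}
Multiply out and return to the generators $t$ and $\partial$. The four products become the four nonconstant terms of \eqref{eq:dt}. To compare the signs, use $[a][a']=[a]$ for $a<a'$ and $[c][c']=[c]$ for $c<c'$.
\end{proof}

From now on we use only this form of the relations. By (2), there is an antihomomorphism $\PP\to\PD$, $f\mapsto f^*$, with $x_\alpha^*=y_\alpha$ and $(fg)^*=g^*f^*$.

\subsection{The $\PD$-module structure of $\PP$}\label{sub:fock}

The algebra $\HH_m\otimes\HH_m$ acts on $M^{\otimes m}=V^{\otimes m}\otimes W^{\otimes m}$. Since $\Rc$ is even, $T_i\otimes1$ and $1\otimes T_i$ act only on the factors $i$ and $i+1$ of $M^{\otimes m}$. By Proposition~\ref{prop:rel}(1), the degree $m$ part of $\PP$ is therefore
\begin{equation}\label{eq:Pm}
\PP_m=M^{\otimes m}/J_m=V^{\otimes m}\otimes_{\HH_m}W^{\otimes m},\qquad J_m=\sum_i(T_i\otimes1-1\otimes T_i)M^{\otimes m}.
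\end{equation}
Here $V^{\otimes m}$ is a right module by $vT_\tau=T_{\tau^{-1}}v$. We write $\bar g$ for the class of $g\in M^{\otimes m}$. Moving $T_\tau$ across the tensor sign gives
\begin{equation}\label{eq:OZ}
\overline{\Omega_mg}=(Z_m\otimes1)\,\bar g .
\end{equation}

\begin{lemma}\label{lem:form}
The formula $(\bar f,\bar g)=\langle f,\Omega_mg\rangle$ defines a nondegenerate symmetric bilinear form on $\PP_m$.
\end{lemma}

\begin{proof}
The operator $\Omega_m$ equals its transpose, so it suffices to show that its kernel is $J_m$. By Lemma~\ref{lem:hecke}, $\Omega_m$ kills $J_m$, and $Z_m\otimes1$ is a well-defined invertible operator on $\PP_m$. Thus \eqref{eq:OZ} shows that $\Omega_mg=0$ implies $\bar g=0$.
\end{proof}

We extend the form to $\PP$ by making distinct degrees orthogonal.

\begin{proposition}\label{prop:fock}
Let $x_\alpha$ act on $\PP$ by left multiplication, and let $y_\alpha$ act as the adjoint operator: $(x_\alpha f,g)=(f,y_\alpha g)$.
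\begin{enumerate}
\item This defines an action of $\PD$ on $\PP$.
\item The subspace $\PP\PP_m^*\subseteq\PD$ annihilates $\PP_{m'}$ for $m'<m$, and restriction to $\PP_m$ is a bijection $\PP\PP_m^*\to\Hom_\KK(\PP_m,\PP)$.
\item We have $\PD=\bigoplus_{m\ge0}\PP\PP_m^*$, and the action is faithful.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Taking adjoints reverses products, so only \eqref{eq:yx} needs proof. The permutations $1,s_1,s_1s_2,\dots,s_1\cdots s_{m-1}$ are the shortest representatives of the right cosets of $\mathfrak S_1\times\mathfrak S_{m-1}$. Hence, on $M\otimes M^{\otimes(m-1)}$,
\[
\Omega_m=(1_M\otimes\Omega_{m-1})\nabla_m,\qquad \nabla_m=1+\sigma_1+\sigma_1\sigma_2+\dots+\sigma_1\cdots\sigma_{m-1}.
\]
We put $\nabla_0=0$. For $g\in M^{\otimes m}$, write $\nabla_mg=\sum_\alpha x_\alpha\otimes g_\alpha$. Then $\langle x_\alpha\otimes f,\Omega_mg\rangle=\langle f,\Omega_{m-1}g_\alpha\rangle$, that is,
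\begin{equation}\label{eq:der}
y_\alpha\bar g=\overline{g_\alpha}.
\end{equation}
Since $\nabla_{m+1}=1+\sigma_1(1_M\otimes\nabla_m)$, we have
\[
\nabla_{m+1}(x_\beta\otimes g)=x_\beta\otimes g+\sum_\nu\sigma(x_\beta\otimes x_\nu)\otimes g_\nu .
\]
Taking the coefficient of $x_\alpha$ in the first factor gives \eqref{eq:yx} applied to $\bar g$.

(2) For $f\in\PP$ and $g\in\PP_m$, the operator $fg^*$ kills all degrees below $m$ and sends $g'\in\PP_m$ to $(g,g')f$. By Lemma~\ref{lem:form}, the composite $\PP\otimes\PP_m\to\PP\PP_m^*\to\Hom_\KK(\PP_m,\PP)$ is bijective. The first map is onto, so both are bijective.

(3) By \eqref{eq:yx}, the subspaces $\PP\PP_m^*$ span $\PD$. Consider a finite sum $X_m+X_{m+1}+\cdots$ with $X_{m'}\in\PP\PP_{m'}^*$ and $X_m\neq0$. It acts on $\PP_m$ as $X_m$ does, and this action is nonzero by (2).
\end{proof}

In particular, the annihilator of $1\in\PP$ is the left ideal generated by the $y_\alpha$. So our module is $\PD/\sum_\alpha\PD\,y_\alpha$, which is the one used in \cite{Wa26}. We henceforth regard $\PD$ as a subalgebra of $\End_\KK(\PP)$.

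\subsection{The module superalgebra structure of $\PD$}

By (H2), each $J_m$ is $\UU$-stable, so $\PP$ is a $\UU$-module superalgebra. Recall that $\UU$ acts on linear maps between $\UU$-modules by the adjoint action
\begin{equation}\label{eq:ad}
u\cdot X=\sum(-1)^{[u_2][X]}u_1\circ X\circ S(u_2),
\end{equation}
and that composition is $\UU$-linear for this action.

\begin{proposition}\label{prop:mod}
The action of $\UU$ on the generators extends to a module superalgebra structure on $\PD$, namely the restriction of \eqref{eq:ad}. Moreover, $\PD_{(\epsilon_R)}=\PD^{\RR}$.
\end{proposition}

\begin{proof}
Multiplication $M\otimes\PP\to\PP$ is $\UU$-linear, so the operators $x_\alpha$ transform as the basis of $M$. The map $\nabla:\PP\to M\otimes\PP$, $f\mapsto\sum_\alpha x_\alpha\otimes y_\alpha f$, is $\UU$-linear by \eqref{eq:der} and (H2). Hence so is the map $M^*\to\End_\KK(\PP)$, $\xi\mapsto(\xi\otimes1)\nabla$. Thus the operators $y_\alpha$ transform as the dual basis of $M^*$, which proves the first assertion.

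If $X$ supercommutes with $\RR$, it is $\UU_R$-invariant by \eqref{eq:ad} and the antipode axiom. The converse follows from the identity $u\circ X=\sum(-1)^{[u_2][X]}(u_1\cdot X)\circ u_2$.
\end{proof}

\section{The polarization operators and the subsuperalgebras $\LL_\bullet$, $\RR_\bullet$}\label{sec:pol}

For $A\in\End_\KK(M^{\otimes m})$, define the normally ordered operator
\[
N(A)=\sum_f\overline{Af}\;\bar f^{\,*}\ \in\ \PP_m\PP_m^*,
\]
where $f$ runs over the tensor basis of $M^{\otimes m}$. Changing the signs of basis vectors does not affect this sum. For $m=1$ we put
\[
\ell_{ij}=N(e_{ij}\otimes1)=\sum_cx_{ic}y_{jc}=(-1)^{[j]}L_{ij}.
\]

\begin{remark}\label{rem:sym}
Rows and columns play symmetric roles. The super flip $V\otimes W\to W\otimes V$ induces the super flips $V^{\otimes m}\otimes W^{\otimes m}\to W^{\otimes m}\otimes V^{\otimes m}$. These preserve $\langle\,,\rangle$ and interchange the two Hecke actions. They therefore give an isometric isomorphism $\PP^{k|l}_{r|s}\to\PP^{r|s}_{k|l}$, which interchanges the roles of $\UU_L$ and $\UU_R$. Conjugation by it sends
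\[
x_{ic}\mapsto(-1)^{[i][c]}x_{ci},\quad y_{ic}\mapsto(-1)^{[i][c]}y_{ci},\quad R_{cd}\mapsto L_{cd},\quad N(1\otimes B)\mapsto N(B\otimes1).
\]
So each statement below about $V$, $\LL$ and the $L_{ij}$ has a counterpart for $W$, $\RR$ and the $R_{cd}$.
\end{remark}

\subsection{An exchange relation}

Both propositions of this section come from the following relation.

\begin{lemma}\label{lem:ex}
Put $C_{abi}^{a'b'i'}=\langle v_{i'}v_{a'},\ \Rc(e_{ab}\otimes1)\Rc(v_iv_{b'})\rangle\in\mathbb C[q^{\pm1}]$. Then
\begin{equation}\label{eq:ex}
\ell_{ab}\,x_{ic}=\delta_{bi}\,x_{ac}+\sum_{a',b',i'}C_{abi}^{a'b'i'}\,(-1)^{[c]([a']+[b'])}\,x_{i'c}\,\ell_{a'b'} .
\end{equation}
\end{lemma}

\begin{proof}
Write $e=e_{ab}\otimes1\in\End_\KK(V^{\otimes2})$. By \eqref{eq:yx},
\[
\ell_{ab}\,x_{ic}=\delta_{bi}\,x_{ac}+\sum_{b',d}\overline{(e\Rc\otimes\Rc)(x_{ic}\otimes x_{b'd})}\;y_{b'd}.
\]
Modulo $J_2$ we may replace $e\Rc\otimes\Rc$ by $\Rc e\Rc\otimes1$, which leaves the column indices $c,d$ unchanged. Applying \eqref{eq:shuffle} twice and summing over $d$ gives \eqref{eq:ex}.
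\end{proof}

The coefficients are read off by applying $\Rc$ to
\begin{equation}\label{eq:C}
(e_{ab}\otimes1)\Rc(v_iv_{b'})=\delta_{bb'}(-1)^{[i][b]}q_i^{\delta_{ib}}\,v_av_i+\delta_{bi}\,\chi(i<b')\,z\,v_av_{b'} .
\end{equation}

\subsection{The polarization operators belong to $\LL_\bullet$}

\begin{proposition}\label{prop:inU}
We have $\langle L_{ij}\rangle\subseteq\LL_\bullet$ and $\langle R_{cd}\rangle\subseteq\RR_\bullet$.
\end{proposition}

\begin{proof}
For $a=b=n$, the second term of \eqref{eq:C} vanishes, and \eqref{eq:ex} becomes
\[
\ell_{nn}x_{ic}=\delta_{ni}x_{ic}+q_n^{2\delta_{ni}}x_{ic}\ell_{nn}.
\]
Thus $D=1+(q_n^2-1)\ell_{nn}$ satisfies $Dx_{ic}=q_n^{2\delta_{ni}}x_{ic}D$ and fixes $1\in\PP$. The operator $K_n^{-2}\in\LL$ has the same two properties. So it equals $D$, and $\ell_{nn}\in\LL$.

The map $A\mapsto N(A)$ on $\End_\KK(M)=M\otimes M^*$ is multiplication in $\PD$, so it is $\UU$-linear by Proposition~\ref{prop:mod}. Since $\LL$ is stable under the adjoint action of $\UU_L$, the set
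\[
G=\{A\in\End_\KK(V)\mid N(A\otimes1)\in\LL\}
\]
is a $\UU_L$-submodule containing $e_{nn}$. By \eqref{eq:V} and \eqref{eq:ad},
\[
E_j\cdot e_{n,j+1}\in\KK^\times e_{nj}\quad(j<n),\qquad
F_i\cdot e_{i+1,j}\in\KK^\times e_{ij}+\KK e_{i+1,i+1}\quad(i<n).
\]
The first formula puts the last row of matrix units in $G$. The second passes from row $i+1$ to row $i$. Hence every $\ell_{ij}$ lies in $\LL$. The other inclusion follows from Remark~\ref{rem:sym}.
\end{proof}

\subsection{Normally ordered products}

Fix final segments $I$ and $I'$, and let $\Lambda$ be the unital algebra generated by the $\ell_{ij}$ with $i\in I$ and $j\in I'$. Let $\pi_I$ be the coordinate projection of $V^{\otimes m}$ onto the span of the tensors $v_{\mathbf i}=v_{i_1}\cdots v_{i_m}$ with $\mathbf i\in I^m$. It commutes with $\HH_m$, since $\Rc$ only rearranges indices.

\begin{proposition}\label{prop:wick}
If $A\in\End_\KK(V^{\otimes m})$ satisfies $A=\pi_IA\pi_{I'}$, then $N(A\otimes1)\in\Lambda$. Likewise, $N(1\otimes B)\in\langle R_{cd}\rangle$ for all $B\in\End_\KK(W^{\otimes m})$.
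\end{proposition}

\begin{proof}
Consider the equations \eqref{eq:ex} with $(a,b,i)\in I\times I'\times I$. By \eqref{eq:C}, only triples $(a',b',i')$ in the same set occur on the right, because $I$ and $I'$ are final segments. The square matrix $(C_{abi}^{a'b'i'})$ on this set is diagonal with entries $\pm1$ at $q=1$. It is therefore invertible over $\KK$, and it does not depend on $c$. Solving the equations, we obtain for each generator $X=\ell_{ab}$ of $\Lambda$ and each $i\in I$ an identity
\begin{equation}\label{eq:move}
(-1)^{[c][X]}x_{ic}X=\sum_{h\in I}X_h\,x_{hc},\qquad\text{with $X_h\in\Lambda$ independent of $c$.}
\end{equation}
The existence of such identities passes to products, and hence to every homogeneous $X\in\Lambda$. Multiplying \eqref{eq:move} on the right by $y_{jc}$ and summing over $c$, we get
\begin{equation}\label{eq:wrap}
\sum_c(-1)^{[c][X]}x_{ic}\,X\,y_{jc}=\sum_{h\in I}X_h\,\ell_{hj}\in\Lambda\qquad(i\in I,\ j\in I').
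\end{equation}

We may assume that $A$ is the matrix unit $e_{\mathbf i\mathbf j}$ sending $v_{\mathbf j}$ to $v_{\mathbf i}$, where $\mathbf i\in I^m$ and $\mathbf j\in(I')^m$. The case $m=0$ is trivial. Otherwise write $\mathbf i=(i,\mathbf i')$ and $\mathbf j=(j,\mathbf j')$. The sign rule gives
\[
v_{\mathbf i}\otimes w_cw_{\mathbf c'}=(-1)^{[c][v_{\mathbf i'}]}\,x_{ic}\otimes(v_{\mathbf i'}\otimes w_{\mathbf c'}),
\]
and similarly for $\mathbf j$. So $N(e_{\mathbf i\mathbf j}\otimes1)$ is the left side of \eqref{eq:wrap} with $X=N(e_{\mathbf i'\mathbf j'}\otimes1)$, and induction on $m$ proves the first assertion. The second follows from the case $I=I'=\II_{k|l}$ and Remark~\ref{rem:sym}.
\end{proof}

\section{The double centralizer property and the first fundamental theorem}

\subsection{Supercentralizers in a fixed degree}

By \eqref{eq:Pm}, the superalgebras $\End_{\HH_m}(V^{\otimes m})$ and $\End_{\HH_m}(W^{\otimes m})$ act on $\PP_m$, through the operators $A\otimes1$ and $1\otimes B$ respectively.

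\begin{lemma}\label{lem:deg}
Let $A$ range over $\End_{\HH_m}(V^{\otimes m})$ and $B$ over $\End_{\HH_m}(W^{\otimes m})$.
\begin{enumerate}
\item On $\PP_m$, the operators $N(AZ_m^{-1}\otimes1)$ and $N(1\otimes BZ_m^{-1})$ act as $A\otimes1$ and $1\otimes B$.
\item The supercentralizer of the operators $1\otimes B$ in $\End_\KK(\PP_m)$ consists of the operators $A\otimes1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $f,g\in M^{\otimes m}$, the operator $\bar f^{\,*}$ sends $\bar g$ to $\langle f,\Omega_mg\rangle$. Hence $N(A\otimes1)$ sends $\bar g$ to $\overline{(A\otimes1)\Omega_mg}$, which is $(AZ_m\otimes1)\bar g$ by \eqref{eq:OZ}. Now replace $A$ by $AZ_m^{-1}$, and use Remark~\ref{rem:sym} for $B$.

(2) By (H1), we have $V^{\otimes m}=\bigoplus_\lambda V_\lambda\otimes\mathsf S_\lambda^*$ and $W^{\otimes m}=\bigoplus_\lambda\mathsf S_\lambda\otimes W_\lambda$. Here the $\mathsf S_\lambda$ are the simple $\HH_m$-modules, regarded as even, and $V_\lambda$, $W_\lambda$ are superspaces. Therefore $\PP_m=\bigoplus_\lambda V_\lambda\otimes W_\lambda$, and the two algebras act as
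\[
\prod_\lambda\End_\KK(V_\lambda)\otimes1\qquad\text{and}\qquad\prod_\lambda1\otimes\End_\KK(W_\lambda).
\]
An operator supercommuting with the second algebra preserves each summand. On that summand it lies in $\End_\KK(V_\lambda)\otimes1$, since the supercenter of $\End_\KK(W_\lambda)$ consists of the scalars.
\end{proof}

\subsection{Main results}

We keep the notation $I$, $I'$, $\Lambda$ of Section~\ref{sec:pol} and write $\sA=\sA_{I,I'}$.

\begin{proposition}\label{prop:key}
We have $\sA^{\langle R_{cd}\rangle}\subseteq\Lambda$.
\end{proposition}

\begin{proof}
Let $X\in\sA^{\langle R_{cd}\rangle}$. By Proposition~\ref{prop:wick}, $X$ supercommutes with every $N(1\otimes B)$.

We first show that $X$ preserves degree. The even operator $\Pi_m=N(1\otimes Z_m^{-1})$ commutes with $X$. It preserves degree, kills all degrees below $m$, and is the identity on $\PP_m$ by Lemma~\ref{lem:deg}(1). For $m'<m$, the equation $X\Pi_m=\Pi_mX$ therefore forces the components $\PP_{m'}\to\PP_m$ and $\PP_m\to\PP_{m'}$ of $X$ to vanish.

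Let $\PP^I$ be the subalgebra of $\PP$ generated by the $x_{ic}$ with $i\in I$. For $a\in I'$ and $b\in I$, the right side of \eqref{eq:dt} involves only generators of $\sA$. Hence we can write
\[
X=X_m+X_{m+1}+\dots+X_p,\qquad X_{m'}\in\PP^I(\PP^{I'}_{m'})^* .
\]
On $\PP_m$, the operators $X$ and $X_m$ agree. By both parts of Lemma~\ref{lem:deg}, they act there as $A\otimes1$ for some $A\in\End_{\HH_m}(V^{\otimes m})$.

We may assume that $A=\pi_IA\pi_{I'}$. Indeed, $\pi_I\otimes1$ equals its transpose and commutes with $\Omega_m$, so it induces a self-adjoint projection of $\PP_m$ onto $\PP^I_m$; the same holds for $I'$. The restriction of $X_m$ to $\PP_m$ is a sum of maps $g'\mapsto(g,g')f$ with $f\in\PP^I_m$ and $g\in\PP^{I'}_m$. It is therefore unchanged by composition with $\pi_I\otimes1$ on the left and $\pi_{I'}\otimes1$ on the right.

Now $X_m$ and $N(AZ_m^{-1}\otimes1)$ both lie in $\PP\PP_m^*$ and agree on $\PP_m$. They are equal by Proposition~\ref{prop:fock}(2), so $X_m\in\Lambda$ by Proposition~\ref{prop:wick}. Since $\LL$ supercommutes with $\RR$, Proposition~\ref{prop:inU} shows that $X-X_m$ again lies in $\sA^{\langle R_{cd}\rangle}$. Induction on the number of terms completes the proof.
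\end{proof}

\begin{theorem}\label{thm:main}
For all final segments $I$ and $I'$,
\[
\sA^{\RR_\bullet}=\sA_{(\epsilon_R)}=\LL\cap\sA=\langle L_{ij}\mid i\in I,\ j\in I'\rangle .
\]
In particular, Main Theorems 1 and 2 hold.
\end{theorem}

\begin{proof}
We have
\[
\Lambda\ \subseteq\ \LL\cap\sA\ \subseteq\ \sA^{\RR}\ \subseteq\ \sA^{\RR_\bullet}\ \subseteq\ \sA^{\langle R_{cd}\rangle}\ \subseteq\ \Lambda .
\]
The first and fourth inclusions come from Proposition~\ref{prop:inU}. The second holds because $\LL$ and $\RR$ supercommute, the third because $\RR_\bullet\subseteq\RR$, and the last is Proposition~\ref{prop:key}. So all these algebras coincide. Moreover, $\sA^{\RR}=\sA_{(\epsilon_R)}$ by Proposition~\ref{prop:mod}. This proves the stated equalities, which contain Main Theorem~2. Taking $I=I'=\II_{k|l}$ gives the first half of Main Theorem~1, and Remark~\ref{rem:sym} gives the second.
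\end{proof}

\end{document}
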